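\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Minimal surfaces in cones]{Minimal surfaces in cones:\\ the sharp threshold for algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
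Colding and Minicozzi found the sharp aperture below which a proper holomorphic curve in a cone around a two-plane is algebraic. They were motivated by the question of whether every proper minimal surface in a narrow enough cone has quadratic area growth.

We show that the answer is yes for all surfaces of finite genus, in every codimension, and we find the exact threshold for finite topology. It is $\eps_*=\max_{t\ge0}t/\cosh t\approx0.66$. In any cone of smaller aperture, every annular end has finite total curvature. At the aperture $\eps_*$ itself, there is an explicit properly immersed minimal plane in $\R^3$ whose area grows at least like $R^{5/2}$.

For arbitrary topology we prove a local estimate: in a narrow cone, the density at any large scale is bounded linearly by the density at scale one and the genus.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

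Near an isolated singularity, a holomorphic function either is meromorphic or has values spread densely over the plane. Analytic varieties face a similar alternative at infinity. They are algebraic when their volume growth is Euclidean \cite{Bi,St}, and also when they stay in a suitable region around a complex plane \cite{Ru}. Among minimal surfaces, the algebraic ones are the complete surfaces of finite total curvature. These are punctured compact Riemann surfaces, immersed by integrating meromorphic one-forms \cite{CO,Os}. We determine how narrow a cone must be to force a minimal surface of finite topology into this class.

Write $\R^N=\C\times\R^{N-2}$, where $N\ge3$, with points $X=(z,y)$. The cone of \emph{aperture} $\eps$ around the plane $\Pi=\{y=0\}$ and its thickening are
\[
 C_\eps=\{|y|\le\eps|z|\}\,,\qquad S_{\eps,K}=\{|y|\le\eps|z|+K\}\,.
\]
All surfaces are immersed. Thus $\Sigma\cap U$ means the preimage of $U$, and $A(R)=\Area(\Sigma\cap B_R)$ counts multiplicity.

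Colding and Minicozzi proved in \cite{CMc} that a proper minimal surface of sublinear height has quadratic area growth. In \cite{CMh} they turned to linear height, guided by the \emph{narrow-cone question}: must a proper minimal surface in $S_{\eps,K}$ have quadratic area growth once $\eps$ is small? They settled it for holomorphic curves in $\C^2$, where the threshold is $\cot(\theta/2)$ and $\theta$ is the K\"ahler angle of $\Pi$. They also built stationary integral varifolds of superquadratic growth in arbitrarily narrow cones. A positive answer therefore needs something beyond stationarity. For holomorphic curves this is a proper holomorphic projection. We will see that topology can take its place.

\subsection{The sharp threshold}
Let $t_*>0$ solve $t_*\tanh t_*=1$ and set
\[
 \eps_*=\max_{t\ge0}\frac{t}{\cosh t}=\frac1{\sinh t_*}\approx0.6627\,.
\]
This is the aperture of the cone that circumscribes the catenoid. An \emph{annular end} is a proper minimal immersion of $S^1\times[0,\infty)$.

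\begin{theorem}[Sharp threshold]\label{t:main}
For every $N\ge3$:
\begin{enumerate}
\item[(i)] If $\eps<\eps_*$, then every annular end $X$ in $S_{\eps,K}\subset\R^N$ is conformally a punctured disk, and $\partial X$ has a pole at the puncture. In particular, the end has finite total curvature and quadratic area growth.
\item[(ii)] There is a proper minimal immersion of $\C$ into $S_{\eps_*,24}\subset\R^3\subset\R^N$ with $A(R)\ge c\,R^{5/2}$ for some $c>0$ and all large $R$.
\end{enumerate}
\end{theorem}

Thus confinement to $S_{\eps,K}$, for some $K$, forces all proper minimal surfaces of finite topology to be algebraic if and only if $\eps<\eps_*$. Part (i) assumes nothing about embeddedness, stability, conformal type or growth. For example, a proper minimal disk in $S_{\eps,K}$ with $\eps<\eps_*$ is parametrized by harmonic polynomials. Part (i) can also be read as a Casorati--Weierstrass theorem: an annular end of infinite total curvature has $\limsup|y|/|z|\ge\eps_*$ relative to \emph{every} two-plane.

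The number $\eps_*$ appears in \cite{CMh}, where rapid growth at this aperture comes from infinite unions of catenoids. The surface in (ii) is smooth, connected and simply connected.

\subsection{Genus and area}
In narrow cones we can allow any topology, and the result is local. Let $\II$ denote the second fundamental form. The genus of a disconnected surface is the sum over its components.

\begin{theorem}[Genus bounds area]\label{t:genus}
There exist $\eps_0>0$ and $C$, depending only on $N$, with the following property. Let $R\ge1$, and let $\Sigma\subset\overline B_{8R}\subset\R^N$ be a compact oriented minimal surface of genus $g$ with $\partial\Sigma\subset\partial B_{8R}$. If $\Sigma\setminus B_1\subset C_{\eps_0}$, then
\begin{equation}\label{e:genus}
 \frac{A(R)}{R^2}+\int_{\Sigma\cap B_R}|\II|^2\le C\,\bigl(A(1)+g\bigr)\,.
\end{equation}
\end{theorem}

The constant $C$ does not depend on $R$. By contrast, iterating the doubling theorem of \cite{CMc} loses a power of $R$, and the varifolds of \cite{CMh} show that such a loss cannot be avoided using stationarity alone.

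\begin{corollary}[The narrow-cone question for finite genus]\label{c:genus}
If $\eps<\eps_0$, then every oriented proper minimal surface of finite genus, without boundary, in $S_{\eps,K}\subset\R^N$ has quadratic area growth and finite total curvature.
\end{corollary}

The number of ends is not assumed to be finite. We do not determine the largest aperture for which the corollary holds; by Theorem \ref{t:main}(ii) it is at most $\eps_*$. Nor do we construct smooth counterexamples of infinite genus. Theorem \ref{t:genus} shows that any such example, for instance a smoothing of the varifolds in \cite{CMh}, must gain genus at least in proportion to its density.

\subsection{Earlier work and the method}
The closest earlier result is the cone lemma of Hoffman and Meeks \cite{HM}, which is Theorem \ref{t:main}(i) for $N=3$ and sufficiently small $\eps$. Their proof compares the end with foliations by minimal surfaces, a tool specific to codimension one. Much more is known for embedded ends in $\R^3$ \cite{Co,CMd}. In higher codimension, the known cases that we are aware of are sublinear height \cite{CMc} and holomorphic curves \cite{CMh}.

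The use of catenoids and quadrics as barriers in a cone goes back to the nonexistence theorems of Hildebrandt \cite{Hi} and Osserman--Schiffer \cite{OS}; see Dierkes \cite{Di} for higher codimension. Such barriers control the distance to the origin. Our main new point is to control the \emph{angle} $\arg z$. We unwrap the cone and build a barrier from each of the classical spiral minimal surfaces \cite{Wu}, which run from the catenoid to a vertical half-plane. The catenoid turns out to be the most restrictive member of this family, and this is why the constant is sharp. The barriers give a maximum principle for $\arg z$ with no condition at infinity. On an annulus, it forces the horizontal coordinates to have only finitely many nodal arcs, and function theory finishes the proof.

For Theorem \ref{t:genus}, we join each sheet at scale $R$ to scale one along three disjoint corridors. Many sheets then give a graph that can only be embedded in a surface of large genus.

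\subsection{Organization}
Section \ref{s:barriers} constructs the barriers, and Section \ref{s:max} derives the maximum principle. Section \ref{s:ends} proves part (i) of Theorem \ref{t:main}, and Section \ref{s:example} proves part (ii). Section \ref{s:genus} is independent of the others and proves Theorem \ref{t:genus} and its corollary.

\section{Spiral barriers}\label{s:barriers}

In this section we construct functions on a cone that have no local minimum on any minimal surface. Most of them are multivalued, so we work on the universal cover $\widehat C_\eps$ of $C_\eps\setminus\{0\}$. It carries the flat metric and the coordinates $(\rho,\phi,v)$ given by
\[
 z=e^{\rho+i\phi}\,,\qquad y=e^\rho\,v\,,\qquad |v|\le\eps\,.
\]
Translations in $\rho$ are dilations, and translations in $\phi$ are rotations. We write $D$ for Euclidean derivatives, and $\nabla,\Delta$ for the operators on a surface. A hypersurface with unit normal $\nu$ has second fundamental form $h=-\langle d\nu(\cdot),\cdot\rangle$.

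\begin{definition}
A smooth function $F$ on $\widehat C_\eps$ is a \emph{barrier} if $DF\neq0$ and, with respect to $\nu=DF/|DF|$, the two smallest principal curvatures of each level set have positive sum.
\end{definition}

Since $D^2F=-|DF|\,h$ on a level set, a barrier satisfies
\begin{equation}\label{e:barrier}
 \Tr_TD^2F<0\quad\text{for every two-plane $T$ with }DF|_T=0\,.
\end{equation}

\begin{proposition}\label{p:barriers}
Suppose that $\eps<\eps_*$.
\begin{enumerate}
\item For each $a\in[0,\infty)$, there is a smooth function $k$ on $\{|v|\le\eps\}$ so that $\rho-a\phi+k(v)$ is a barrier.
\item There are smooth functions $k$, with $\max|k|$ arbitrarily small, so that $-\phi+k(v)$ is a barrier.
\end{enumerate}
\end{proposition}

\subsection{The spiral surfaces}
Fix $a\ge0$, and read $\frac{\sin at}{a}$ as $t$ when $a=0$. Define $Y:\R^2\to\C\times\R$ by
\begin{equation}\label{e:Y}
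 Y(s,t)=e^{as}\Bigl(\frac{e^{is}}{a+i}\cosh\bigl((1-ia)t\bigr),\ \frac{\sin at}{a}\Bigr)\,.
\end{equation}
For $a=0$ this is the catenoid. Consider the orthonormal frame
\[
 \tau=(e^{is},0)\,,\qquad n=(-ie^{is}\tanh t,\ \sech t)\,,\qquad \nu=(-ie^{is}\sech t,\ -\tanh t)\,.
\]
Differentiating gives
\begin{align*}
 Y_s&=e^{as}\cosh t\,(\cos at\;\tau+\sin at\;n)\,, & \nu_s&=\sech t\;\tau\,,\\
 Y_t&=e^{as}\cosh t\,(-\sin at\;\tau+\cos at\;n)\,, & \nu_t&=-\sech t\;n\,.
\end{align*}
Hence $Y$ is an immersion with unit normal $\nu$. In the frame $\tau,n$,
\begin{equation}\label{e:h}
 h=\kappa\begin{pmatrix}-\cos at&-\sin at\\-\sin at&\cos at\end{pmatrix},\qquad\text{where }\kappa=e^{-as}\sech^2t\,,
\end{equation}
so $Y$ is minimal. We also have
\begin{equation}\label{e:support}
 \langle Y,\nu\rangle=\frac{e^{as}}{1+a^2}\,b(t)\,,\qquad\text{where }b(t)=\cos at-\frac{\sin at}{a}\tanh t\,.
\end{equation}

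The next lemma shows that each spiral surface stays transverse to the dilations in a cone that is at least as wide as the one for the catenoid.

\begin{lemma}\label{l:wide}
Let $t_a$ be the first positive zero of $b$. Then $a\,t_a<\pi/2$ and $t_a\le t_*$. Along $Y$, the ratio $v=y/|z|$ is an odd function of $t$ alone. It has positive derivative on $(-t_a,t_a)$, and
\[
 v(t_a)=\frac1{\sinh t_a}\ge\eps_*\,.
\]
\end{lemma}

\begin{proof}
If $a=0$, then $t_a=t_*$ and $v=t/\cosh t$, so the lemma holds. Suppose that $a>0$. On $(0,\frac\pi{2a})$, the function $a\cot at$ decreases from $\infty$ to $0$. Therefore $t_a$ lies in this interval and solves
\begin{equation}\label{e:ta}
 a\cot at_a=\tanh t_a\,.
\end{equation}
Since $a\cot at\le1/t$, we get $t_a\tanh t_a\le1$ and so $t_a\le t_*$.

Using $|\cosh((1-ia)t)|^2=\cosh^2t-\sin^2at>0$, we find
\[
 v=\frac{\sqrt{1+a^2}\;q}{\sqrt{1-a^2q^2}}\,,\qquad\text{where }q=\frac{\sin at}{a\cosh t}\quad\text{and}\quad q'=\frac{b}{\cosh t}\,.
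\]
Thus $v'>0$ for $|t|<t_a$. At $t=t_a$, equation \eqref{e:ta} gives $q^{-2}=a^2\cosh^2t+\sinh^2t$. Consequently $v^{-2}=(q^{-2}-a^2)/(1+a^2)=\sinh^2t_a$.
\end{proof}

\subsection{Construction of the barriers}

\begin{proof}[Proof of Proposition \ref{p:barriers}]
{\bf Part (1)}: Lift $Y$ to the cover. By \eqref{e:Y}, $\rho+i\phi$ equals $(a+i)s$ plus an even function of $t$. Hence $\rho-a\phi$ is an even analytic function of $t$ alone. By Lemma \ref{l:wide}, the part $|t|<t_a$ of the surface is given by an equation $\rho-a\phi+k_0(v)=0$, where $k_0$ is even and analytic on $|v|<v(t_a)$.

Regard $k_0$ as a radial function on a ball in $\R^{N-2}$. The same equation then defines a smooth hypersurface $M$ in the cover, obtained by rotating the spiral surface in the $y$ variables. The gradient of $\rho-a\phi+k_0$ has inner product one with the position vector. By \eqref{e:support}, it is a positive multiple of $\nu$ along $M$.

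The second fundamental form of $M$ is the direct sum of \eqref{e:h} and $\kappa'$ times the identity on the $N-3$ directions of rotation. For $0<t<t_a$,
\begin{equation}\label{e:rot}
 \kappa'=\frac{\tanh t}{|y|}\ge e^{-as}\,\frac{\tanh t}{t}\ge e^{-as}\sech^2t=\kappa\,,
\end{equation}
and $\kappa'\ge\kappa$ holds at $t=0$ by continuity.

The two smallest principal curvatures of $M$ thus have sum zero. To make the sum positive, choose $\lambda\in(\eps/\eps_*,1)$ and apply the linear map $(z,y)\mapsto(z,\lambda y)$. This multiplies the bilinear form $h$ by a positive function. The images of $\tau$, $n$ and the unit directions of rotation remain orthogonal. Their lengths are $1$, $1/\beta$ and $\lambda$, where
\[
 \beta=(\tanh^2t+\lambda^2\sech^2t)^{-1/2}\in(1,1/\lambda]\,.
\]
Up to a positive factor, the new principal curvatures are therefore $\kappa'/\lambda^2$, repeated $N-3$ times, and the eigenvalues of
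\[
 \kappa\begin{pmatrix}-\cos at&-\beta\sin at\\-\beta\sin at&\beta^2\cos at\end{pmatrix}.
\]
This matrix has trace $\kappa(\beta^2-1)\cos at>0$ and determinant $-\kappa^2\beta^2$. Its negative eigenvalue is smaller in absolute value than its positive one, and hence smaller than $\kappa\beta$. By \eqref{e:rot}, we have $\kappa\beta\le\kappa'/\lambda^2$. It follows that any two principal curvatures have positive sum.

Set $k(v)=k_0(v/\lambda)$. This is smooth on $|v|\le\eps$ by Lemma \ref{l:wide}. The zero set of $\rho-a\phi+k$ lies in the hypersurface just studied, and the other level sets are its dilates. This proves (1).

{\bf Part (2)}: Take $k(v)=-\frac12\arcsin(2\sigma|v|^2)$ with $\sigma>0$ small, and write $z=x_1+ix_2$. The zero set of $-\phi+k$ lies in the graph
\[
 x_2=-\sigma\,|y|^2/x_1\,,\qquad x_1>0\,,
\]
and the gradient points into the region below the graph. The function $|y|^2/x_1$ is convex, and its Hessian has a one-dimensional kernel. So one principal curvature is zero and the rest are positive. The other level sets are rotations of this one.
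\end{proof}

\section{A maximum principle for the angle}\label{s:max}

We now use the barriers to show that the angle $\phi$ obeys a maximum principle on unbounded regions. No assumption on the topology is needed here. Write $w=(\rho,\phi)\in\R^2$.

The first lemma says that a barrier can be bent a little.

\begin{lemma}\label{l:bend}
Let $F$ be one of the barriers in Proposition \ref{p:barriers}. There exists $\delta>0$ so that, for every $w_0\in\R^2$, the function $F+\delta\sqrt{1+|w-w_0|^2}$ has no local minimum at an interior point of a minimal surface in $\widehat C_\eps$.
\end{lemma}

\begin{proof}
For a point of $\widehat C_\eps$ and a two-plane $T$ at that point, consider
\[
 \max\Bigl\{\,|z|\,\bigl|DF|_T\bigr|\,,\ -|z|^2\,\Tr_TD^2F\Bigr\}\,.
\]
This is continuous, and it is positive by \eqref{e:barrier}. It is invariant under translations in $w$, which act cocompactly, so it has a positive lower bound. Adding $\delta\sqrt{1+|w-w_0|^2}$ to $F$ changes it by at most $C\delta$, where $C$ does not depend on $w_0$. Hence it stays positive for small $\delta$.

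On a minimal surface, the Laplacian of a function is the trace of its Euclidean Hessian over the tangent plane. So at each point the perturbed function has either nonzero gradient or negative Laplacian.
\end{proof}

Let $\Sigma$ be a proper minimal surface, possibly with boundary, in $C_\eps\cap\{|z|\ge1\}$. Define the covering
\[
 \widehat\Sigma=\{(p,\phi)\in\Sigma\times\R:\ z(p)=|z(p)|\,e^{i\phi}\}\,.
\]
It is a minimal surface in $\widehat C_\eps$. Since $|y|\le\eps|z|$, the map $w:\widehat\Sigma\to\R^2$ is proper.

\begin{proposition}\label{p:max}
If $\eps<\eps_*$ and $c\in\R$, then every component of $\{\phi>c\}$ or $\{\phi<c\}$ in $\widehat\Sigma$ meets $\partial\widehat\Sigma$.
\end{proposition}

\begin{proof}
After a rotation and a reflection, it is enough to treat $\{\phi>0\}$. Suppose that a component $\Omega$ of this set misses $\partial\widehat\Sigma$. Then $\rho\ge0$ on $\overline\Omega$, and $\phi=0$ on $\overline\Omega\setminus\Omega$. Let $a\in[0,\infty]$ be the lower limit of $\rho/\phi$ on $\Omega$ as $|w|\to\infty$, with $a=\infty$ if $\overline\Omega$ is compact. Set
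\[
 \ell=\rho-a\phi\quad\text{if }a<\infty\,,\qquad \ell=-\phi\quad\text{if }a=\infty\,.
\]
In both cases, $\ell\ge0$ on $\overline\Omega\setminus\Omega$, and $\ell\ge-o(|w|)$ on $\overline\Omega$ as $|w|\to\infty$.

Let $F=\ell+k$ be a barrier from Proposition \ref{p:barriers}, and take $\delta$ from Lemma \ref{l:bend}. Given $p\in\Omega$, define
\[
 \Psi=F+\delta\Bigl(\sqrt{1+|w-w(p)|^2}-1\Bigr)\,.
\]
On $\overline\Omega$ this tends to $\infty$ with $|w|$, so it attains a minimum at some point $q$. Lemma \ref{l:bend} gives $q\notin\Omega$. Therefore $\ell(q)\ge0$ and $|w(q)-w(p)|\ge\phi(p)$. The inequality $\Psi(p)\ge\Psi(q)$ now gives
\begin{equation}\label{e:key}
 \ell(p)+2\max|k|\ \ge\ \delta\Bigl(\sqrt{1+\phi(p)^2}-1\Bigr)\qquad\text{for every }p\in\Omega\,.
\end{equation}

If $a<\infty$, there are points $p_j\in\Omega$ with $\phi(p_j)\to\infty$ and $\ell(p_j)=o(\phi(p_j))$. This contradicts \eqref{e:key}. If $a=\infty$, fix $p\in\Omega$ first, and then choose $k$ with $2\max|k|<\phi(p)$. The left side of \eqref{e:key} is then negative, which is again a contradiction.
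\end{proof}

\section{Annular ends below the threshold}\label{s:ends}

This section proves Theorem \ref{t:main}(i). We may discard a compact part of the end, increase $\eps$ slightly, and rescale. So we assume that
\[
 X:\Sigma=\{\zeta\in\C:\ 1\le|\zeta|<L\}\longrightarrow C_\eps\cap\{|z|\ge1\}
\]
is a proper conformal minimal immersion that extends harmonically across $|\zeta|=1$. Here $\eps<\eps_*$ and $L\in(1,\infty]$.

\subsection{Nodal sets}
We say that a harmonic function $u$ on $\Sigma$ has a \emph{finite nodal set} if $\{u=0\}$ is the union of a compact set and finitely many disjoint proper rays on which $\nabla u\ne0$.

\begin{lemma}\label{l:nodal}
If $e\in\Pi$ and $u=\langle X,e\rangle$ is not constant on $\Sigma$, then $u$ has a finite nodal set.
\end{lemma}

\begin{proof}
Normalize so that $u=|z|\sin(\phi-c)$. By the maximum principle, $u$ vanishes identically on at most one circle centered at $0$. After shrinking $\Sigma$, we may therefore assume that $u$ has finitely many zeros on $\partial\Sigma$.

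The nodal set of $u$ is a locally finite graph. Its interior vertices are critical points of $u$ and have degree at least four. By an \emph{edge} we mean a component of the part of the nodal set that lies in the interior and has $\nabla u\ne0$. It suffices to show that there are finitely many edges. The nodal set is the image of $\{\phi=c\}\cup\{\phi=c+\pi\}\subset\widehat\Sigma$, so it is enough to count the edges of $Z=\{\phi=c\}$, the other level being the same.

Each component of $\widehat\Sigma$ is a half-plane or an annulus, with connected boundary. If it contains an edge of $Z$, then $\phi-c$ takes both signs on it. By Proposition \ref{p:max}, $\phi-c$ takes both signs on its boundary, so this boundary meets $Z$. The set $Z\cap\partial\widehat\Sigma$ is finite. Thus only finitely many components of $\widehat\Sigma$ contain edges. In each of them, Proposition \ref{p:max} shows that the complement of $Z$ has finitely many components.

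Every edge has a component $\Omega^+$ of $\{\phi>c\}$ on one side and a component $\Omega^-$ of $\{\phi<c\}$ on the other. We claim that at most two edges belong to a given pair $\Omega^\pm$. Suppose that three do. Then a point of $\Omega^+$ is joined to a point of $\Omega^-$ by three arcs with disjoint interiors, each meeting $Z$ exactly once, transversally and on its own edge. In a plane or an annulus, two of these three arcs bound a compact disk.

Inside that disk, $Z$ is a finite graph with exactly two vertices of degree one, both on the boundary. It has no cycle, by the maximum principle for $u$. So it is a single arc that passes through no critical point. The two edges therefore coincide. This contradiction proves the claim and the lemma.
\end{proof}

\subsection{From nodal sets to poles}
A finite nodal set does not by itself determine the conformal type, since the rays could spiral toward $|\zeta|=L$. We will need one more condition. Let $W_t$ be Brownian motion in the $\zeta$-plane, stopped when it leaves the interior of $\Sigma$.

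We use the following classical fact \cite[\S9]{Os}. Let $f$ be holomorphic and nowhere zero on $\{r<|\zeta|<L\}$. If $\int|f|\,|d\zeta|=\infty$ on every path along which $|\zeta|\to L$, then $L=\infty$ and $f$ has at most a pole at infinity.

\begin{lemma}\label{l:pole}
Let $u$ be an unbounded harmonic function on $\Sigma$ with a finite nodal set. Suppose that, from every starting point, $W_t$ almost surely hits $\{u=0\}\cup\partial\Sigma$. Then $L=\infty$, and $\partial u/\partial\zeta$ has at most a pole at infinity.
\end{lemma}

\begin{proof}
Suppose first that the nodal set is compact. Then $W_t$ almost surely hits a fixed compact set, so $L=\infty$. Since $u$ has a sign near infinity, B\^ocher's theorem gives the conclusion.

Otherwise, choose a Jordan curve going once around the annulus, outside of which the nodal set consists only of rays issuing from the curve. These rays divide the outside into finitely many simply connected sectors, on which the sign of $u$ alternates.

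Let $\Omega$ be a sector. A Riemann map sends its boundary curve to an open arc of the unit circle. By hypothesis this arc has full harmonic measure, so its complement is a point. We may thus identify $\overline\Omega$ with $\{\Imag\xi\ge0\}$. The function $u$ has a sign on $\Omega$ and vanishes on the real axis near infinity. Reflection therefore gives
\[
 |u|=c_\Omega\Imag\xi+u_0\,,\qquad c_\Omega\ge0\,,
\]
where $u_0$ extends harmonically to a neighborhood of $\xi=\infty$ and vanishes at that point.

The flux of $u$ across each of the two rays of $\Omega$ is infinite if $c_\Omega>0$ and finite if $c_\Omega=0$. Adjacent sectors share a ray, so the numbers $c_\Omega$ are either all zero or all positive. As $u$ is unbounded, they are all positive.

Let $u^*$ be the harmonic conjugate on a sector. Outside a compact set, $u+iu^*$ maps the sector conformally onto a neighborhood of infinity in a half-plane. Hence $f=2\,\partial u/\partial\zeta$ has no zeros near the end. In the metric $|f|\,|d\zeta|$, the end consists of these half-planes, glued isometrically along their sides. Every point far enough out is then the center of a compact flat disk of radius one, so every divergent path has infinite length. The fact quoted above completes the proof.
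\end{proof}

\subsection{Finite total curvature}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
We show first that $L=\infty$. Suppose not. For $\theta\in[0,\pi)$, set $u_\theta=\Real(e^{-i\theta}z)$. Let $\mathcal E_\theta$ be the event that $W_t$ exits through $|\zeta|=L$ and that $u_\theta(W_t)$ has a finite limit as it does so.

By properness, $|z|\to\infty$ as $|\zeta|\to L$. Two different functions $u_\theta$ determine $z$, so the events $\mathcal E_\theta$ are pairwise disjoint. For a fixed starting point, some $\mathcal E_\theta$ therefore has probability zero. This probability is a nonnegative harmonic function of the starting point, so it vanishes for all starting points.

Fix this $\theta$. The process $u_\theta(W_t)$ is a continuous local martingale. Almost surely, it converges whenever it stays bounded on one side. So on almost every path that exits through $|\zeta|=L$, it is unbounded both above and below. In particular, $u_\theta$ is unbounded, and $W_t$ almost surely hits $\{u_\theta=0\}\cup\partial\Sigma$. Lemmas \ref{l:nodal} and \ref{l:pole} give $L=\infty$, a contradiction.

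Thus $L=\infty$, and $W_t$ almost surely hits $\partial\Sigma$. Let $e\in\R^N$ be a unit vector close to $\Pi$. It lies in a two-plane $\Pi'$ close to $\Pi$, and $C_\eps$ is contained in a cone of aperture less than $\eps_*$ around $\Pi'$. We can therefore apply Lemma \ref{l:nodal} with $\Pi'$ in place of $\Pi$. Either $\langle X,e\rangle$ is bounded, and so has a removable singularity, or Lemma \ref{l:pole} applies to it. In both cases $\langle\partial X/\partial\zeta,e\rangle$ has at most a pole at infinity. These vectors $e$ span $\R^N$, so
\[
 \frac{\partial X}{\partial\zeta}=\zeta^{d-1}\bigl(\mathbf a+O(|\zeta|^{-1})\bigr)
\]
for an integer $d$ and a nonzero $\mathbf a\in\C^N$. Conformality gives $\mathbf a\cdot\mathbf a=0$.

Properness gives $d\ge0$. If $d=0$, then $\mathbf a$ is real because $X$ is single-valued, and this is impossible for a nonzero null vector. Hence $d\ge1$ and $X=\frac2d\Real(\mathbf a\,\zeta^d)+o(|\zeta|^d)$. It follows that $A(R)=(\pi d+o(1))R^2$. The Gauss map $[\partial X]$ extends holomorphically across the puncture, so the total curvature is finite.
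\end{proof}

\section{A minimal plane in the critical cone}\label{s:example}

To reach the threshold, we unwind the neck of the catenoid into a curve that spirals outward more and more slowly in both directions. The curve is
\[
 \gamma(\zeta)=(\zeta^2-1)\,e^{i\zeta}\,,\qquad\text{with}\qquad\gamma'(\zeta)=i\,(\zeta-i)^2e^{i\zeta}\,,
\]
restricted to real $\zeta$. Bj\"orling's formula gives a minimal surface that meets $\Pi$ orthogonally along it.

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
For $\zeta=s+it\in\C$, define $X=(z,y)\in\C\times\R$ by
\begin{align*}
 z&=\tfrac12\bigl(\gamma(\zeta)+\gamma(\bar\zeta)\bigr)=e^{is}\bigl[(s^2-t^2-1)\cosh t-2i\,s\,t\sinh t\bigr]\,,\\
 y&=\Imag\bigl(\tfrac13\zeta^3+\zeta\bigr)=t\,\bigl(s^2+1-\tfrac13t^2\bigr)\,.
\end{align*}
This map is harmonic, and
\[
 z_\zeta=\tfrac i2(\zeta-i)^2e^{i\zeta}\,,\qquad \bar z_\zeta=-\tfrac i2(\zeta+i)^2e^{-i\zeta}\,,\qquad y_\zeta=\tfrac1{2i}(\zeta^2+1)\,.
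\]
Since $z_\zeta\,\bar z_\zeta+y_\zeta^2=0$, it is conformal. The induced metric is $\Lambda^2|d\zeta|^2$, where
\[
 \Lambda=|z_\zeta|+|\bar z_\zeta|=(s^2+t^2+1)\cosh t+2t\sinh t\ge1\,.
\]
Thus $X$ is a minimal immersion.

\emph{Confinement and properness.} If $|t|\le3$, then $|z|\ge|s^2-t^2-1|\cosh t$, and so
\[
 |y|\le|t|\,|s^2-t^2-1|+|t|\,\bigl(2+\tfrac23t^2\bigr)\le\eps_*|z|+24\,.
\]
If $|t|\ge3$, then $|z|\ge(|\zeta|^2-1)\sinh|t|$ and $|y|\le|t|\,(|\zeta|^2+1)$. This gives
\[
 \frac{|y|}{|z|}\le\frac{10}8\cdot\frac3{\sinh3}<\eps_*\,.
\]
The image therefore lies in $S_{\eps_*,24}$. The two lower bounds for $|z|$ also show that $X$ is proper.

\emph{Growth.} We have $|X|<2\Lambda$ and $|\partial_t\Lambda|\le5\Lambda$. Fix $s$ with $\Lambda(s,0)=s^2+1\le R/4$. The set of $t>0$ where $R/4\le\Lambda\le R/2$ has length at least $\frac15\log2$, and it is mapped into $B_R$. Integrating $\Lambda^2$ over these sets gives $A(R)\ge c\,R^2\sqrt R$ for large $R$.
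\end{proof}

\section{Genus and area in narrow cones}\label{s:genus}

We turn to Theorem \ref{t:genus}. Throughout this section, $\Sigma$, $R$ and $g$ are as in that theorem, and $\eps_0\le\frac1{12}$. Constants depend at most on $N$.

\subsection{Three estimates}
Let $E=\sum_j|\nabla y_j|^2$, and let a superscript $T$ denote the part tangent to $\Sigma$. For the function $\psi=|z|^2-3|y|^2$, minimality gives
\begin{equation}\label{e:psi}
 \Delta\psi=4-8E\,,\qquad\nabla\psi=2z^T-6y^T\,.
\end{equation}
The squared gradients of the two horizontal coordinates are each at most one and add up to $2-E$. From this and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:tilt}
 |z^T|^2\ge(1-E)\,|z|^2\,,\qquad|y^T|^2\le E\,|y|^2\,.
\end{equation}

The first lemma shows that a piece of $\Sigma$ in a thin slab has no large holes.

\begin{lemma}\label{l:fill}
Let $M$ be a component of $\Sigma\cap\{|z-z_0|\le r\}$ that misses $\partial\Sigma$ and on which $|y|\le H<r/2$. If $M$ meets $\{|z-z_0|\le r/2\}$, then it meets $\{|z-z_0|\le3H\}$.
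\end{lemma}

\begin{proof}
Translate so that $z_0=0$. The minimum of $\psi$ on $M$ is at most $r^2/4$, whereas $\psi\ge r^2-3H^2>r^2/4$ where $|z|=r$. The minimum is therefore interior. There \eqref{e:psi} gives $E\le\frac12$ and $z^T=3y^T$. By \eqref{e:tilt}, $|z|\le3|y|$ at that point.
\end{proof}

The next lemma is a case of the doubling theorem of \cite{CMc}. We include a short proof of the form that we use.

\begin{lemma}\label{l:double}
If $1\le r\le R$, then $A(4r)\le C\,A(r)$.
\end{lemma}

\begin{proof}
Outside $B_1$, we have $|y|\le|z|/12$ and $\psi\ge|X|^2/2$. At such a point, either $E\ge\frac34$ and $\Delta\psi\le-2$, or else $|\nabla\psi|\ge|z|-6|y|\ge|z|/2$. In both cases
\[
 \Delta\psi\le-2+24\,|\nabla\psi|^2/\psi\,.
\]
Set $\chi(\psi)=\bigl(1-\psi/(25r^2)\bigr)_+^{p}$ with $p=1201$. This function is supported in $B_{8r}$. When $\psi\ge r^2/2$, it satisfies $\chi''\ge24|\chi'|/\psi$. Hence $\Delta\chi(\psi)\ge2|\chi'(\psi)|$ outside $B_r$. The right side is at least $c\,r^{-2}$ on $B_{4r}\setminus B_r$, while $|\Delta\chi(\psi)|\le C\,r^{-2}$ on $B_r$. The lemma follows from $\int_\Sigma\Delta\chi(\psi)=0$.
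\end{proof}

The third estimate is Ilmanen's local Gauss--Bonnet inequality \cite{Il}, combined with doubling.

\begin{lemma}\label{l:GB}
We have $\int_{\Sigma\cap B_{3R}}|\II|^2\le C_1\bigl(g+A(R)/R^2\bigr)$.
\end{lemma}

\begin{proof}
Let $r\in(3R,4R)$ be a regular value of $|X|$. The curvature vector $\mathbf k$ of $\Sigma\cap\partial B_r$ satisfies $|\mathbf k|\le(2|\II|+1/r)/|\nabla|X||$. By Fenchel's theorem, this curve has at most $\frac1{2\pi}\int|\mathbf k|$ components. The Gauss curvature is $-\frac12|\II|^2$, so Gauss--Bonnet gives
\[
 \int_{\Sigma\cap B_r}|\II|^2\le8\pi g+4\int_{\Sigma\cap\partial B_r}\frac{2|\II|+1/r}{|\nabla|X||}\,.
\]
Let $\chi(r)$ decrease linearly from $1$ at $3R$ to $0$ at $4R$, and be constant elsewhere. Multiply by $-(\chi^2)'$, integrate in $r$, and use the co-area formula. This yields
\[
 \int_\Sigma\chi^2|\II|^2\le8\pi g+\frac8R\int_{\Sigma\cap B_{4R}}\chi\,\Bigl(2|\II|+\frac1R\Bigr)\,.
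\]
Absorb the term that is linear in $|\II|$ and apply Lemma \ref{l:double}.
\end{proof}

\subsection{Finding many sheets}
Set $\Theta=A(R)/R^2$. A \emph{sheet} over an open disk $D\subset\C$ is a component of $\Sigma\cap\{z\in D\}$ that is a graph over $D$.

Write $\cB_s(p)$ for an intrinsic ball. We use the curvature estimate of Choi and Schoen \cite{CS}, which holds in any codimension \cite{An}. It gives $\eps_1>0$ such that, if $\cB_s(p)$ misses $\partial\Sigma$, then
\begin{equation}\label{e:CS}
 \int_{\cB_s(p)}|\II|^2\le\eps_1\quad\Longrightarrow\quad|\II|\le\frac1{100\,s}\ \text{ on }\cB_{s/2}(p)\,.
\end{equation}

\begin{lemma}\label{l:sheets}
There exist $\delta\in(0,\frac12)$ and $c>0$ with the following property. If $\eps_0\le\delta/3000$, $R\ge16$ and $g\le\Theta$, then there are at least $c\,\Theta$ sheets over a disk of radius $\delta R/8$ whose center $z_0$ satisfies $R/2\le|z_0|\le2R$.
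\end{lemma}

\begin{proof}
Put $s=\delta R$. Call a point of $\Sigma\cap(B_{2R}\setminus B_R)$ \emph{good} if it satisfies the hypothesis of \eqref{e:CS}, and \emph{bad} otherwise. Take a maximal family of disjoint balls $\cB_s(p_1),\dots,\cB_s(p_J)$ with bad centers. Lemma \ref{l:GB} gives $J\le2C_1\Theta/\eps_1$. All bad points lie in the set $U=\bigcup_j\cB_{2s}(p_j)\subset B_{3R}$.

To estimate the area of $U$, use geodesic polar coordinates on the set of points nearest to each $p_j$. Along a minimizing geodesic, the Jacobian $G(t)$ satisfies $G''=\frac12|\II|^2G$, with $G(0)=0$ and $G'(0)=1$. Thus $G(t)\le t\,\bigl(1+\int_0^t\frac12|\II|^2G\bigr)$. Integrating and summing gives
\[
 \Area(U)\le2s^2\Bigl(2\pi J+\tfrac12\int_U|\II|^2\Bigr)\le C\,\delta^2R^2\,\Theta\,.
\]
Fix $\delta$ so that this is at most $A(R)$. By monotonicity, $A(2R)-A(R)\ge3A(R)$. So the good points have area at least $2R^2\Theta$.

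If $p$ is good, then \eqref{e:CS} makes $\cB_{s/2}(p)$ a graph of small gradient over its tangent plane at $p$. On this ball, $|y|\le3\eps_0R\le s/1000$. The ball therefore contains a graph of gradient at most one over the disk $\{|z-z(p)|<s/4\}$.

Cover $\{R/2\le|z|\le2R\}$ by at most $C\delta^{-2}$ disks of radius $s/16$ with centers in this annulus. Over one of them, with center $z_0$, the good points have area at least $c\,s^2\Theta$. Each of these points lies on a sheet over $\{|z-z_0|<s/8\}$ of area at most $s^2$. The lemma follows.
\end{proof}

\subsection{Three corridors}

\begin{proof}[Proof of Theorem \ref{t:genus}]
By Lemma \ref{l:GB}, it is enough to show that $\Theta\le C(A(1)+g)$. This is clear if $g\ge\Theta$, and it follows from Lemma \ref{l:double} if $R<16$. In the remaining case, take $\delta$ and $z_0$ from Lemma \ref{l:sheets}, which gives $m\ge c\,\Theta$ sheets. We use the constants
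\[
 \eta=\delta/200\,,\qquad\sigma=\eta/20\,,\qquad\eps_0=\sigma/6\,.
\]
Write $z=z_0e^{\omega}$. The sheets are defined over the square $|\Real\omega|,|\Imag\omega|\le4\eta$. For $j\in\{-1,0,1\}$, define the disjoint corridors
\[
 T_j=\{z_0e^\omega:\ \Real\omega<0\,,\ |\Imag\omega-3j\eta|<\eta\}\cap\{|z|>1\}\,.
\]

On each sheet, draw the lift of the segment $\{\Real\omega=\eta,\ |\Imag\omega|\le3\eta\}$ together with the three legs $\{-2\eta\le\Real\omega\le\eta,\ \Imag\omega=3j\eta\}$. This gives $m$ disjoint tripods in $\Sigma$. The $j$-th leg of each tripod ends in a component of $\Sigma\cap\{z\in T_j\}$. We call the components that arise in this way \emph{hubs}, and let $m'$ be their number.

\emph{Every hub reaches scale one.} Let $M$ be a hub over $T_j$, and let $p_0\in M$ be the end of a leg. Put $\xi_i=(1-\sigma)^i\,z(p_0)$, and let $I$ be the first index with $|\xi_I|\le3$. Since $|z(p_0)|>3$, we have $|\xi_I|\ge2$. For $i\le I$, the closed disk $D_i$ with center $\xi_i$ and radius $5\sigma|\xi_i|$ lies in $T_j$.

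We claim that for each $i\le I$ there is a point $p_i\in M$ with $|z(p_i)-\xi_i|\le\sigma|\xi_i|$. Suppose that $p_i$ has been found and $i<I$. Then
\[
 |z(p_i)-\xi_{i+1}|\le2\sigma|\xi_i|\le\tfrac52\,\sigma|\xi_{i+1}|\,.
\]
The component of $\Sigma\cap\{z\in D_{i+1}\}$ through $p_i$ is contained in $M$. On it, $|y|\le2\eps_0|\xi_{i+1}|$, so it misses $\partial\Sigma$. Lemma \ref{l:fill} gives a point $p_{i+1}$ of this component with
\[
 |z(p_{i+1})-\xi_{i+1}|\le6\eps_0|\xi_{i+1}|=\sigma|\xi_{i+1}|\,.
\]
This proves the claim.

The component of $\Sigma\cap B_\sigma(X(p_I))$ through $p_I$ lies in $M\cap B_4$. By monotonicity, its area is at least $\pi\sigma^2$. The hubs are disjoint, so Lemma \ref{l:double} gives
\begin{equation}\label{e:hubs}
 m'\le\frac{A(4)}{\pi\sigma^2}\le C\,A(1)\,.
\end{equation}

\emph{Euler's formula.} The legs enter each hub as finitely many disjoint slits from its boundary, and these do not disconnect it. Join their ends by a tree in the hub that is otherwise disjoint from them, and contract the tree to a point. We obtain a bipartite graph embedded in $\Sigma$, with $m+m'$ vertices and $3m$ edges. It has no multiple edges, because the three legs of a tripod end in different corridors.

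Cap off $\partial\Sigma$ with disks. On each closed component that meets the graph, every face has at least four sides, counted with multiplicity. So the number of faces is at most half the number of edges. Applying Euler's inequality on each such component and adding gives
\[
 3m\le2(m+m')+4g\,.
\]
Together with \eqref{e:hubs}, this yields $c\,\Theta\le m\le2m'+4g\le C(A(1)+g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:genus}]
Since $\eps<\eps_0$, we can rescale so that $S_{\eps,K}\setminus B_1\subset C_{\eps_0}$. Apply Theorem \ref{t:genus} to $\Sigma\cap\overline B_{8R}$ whenever $8R$ is a regular value of $|X|$. The right side of \eqref{e:genus} is bounded independently of $R$, and the corollary follows by letting $R\to\infty$.
\end{proof}

\end{document}
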